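\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Nef}{\operatorname{Nef}}
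\newcommand{\N}{\operatorname{N}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Endomorphisms of Fano threefolds and vector fields]
{Endomorphisms of Fano threefolds and logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Meng, Zhang and Zhong that the smooth Fano threefolds with a non-isomorphic surjective endomorphism are the toric ones and the products of $\PP^1$ with a del Pezzo surface. The product comes from the eigenspaces of the pullback on divisors, in any dimension. The torus comes from extending vector fields off a single exceptional divisor. Neither the classification nor the structure theory of Mori and Mukai is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic $0$. By the Lefschetz principle, we take it to be $\C$ in the proofs.

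Few projective varieties have a surjective endomorphism of degree greater than one. Among smooth rational surfaces only the toric ones do, by Nakayama \cite{Nak02}. In higher dimensions one has to allow for products such as $\PP^1\times S$ with $S$ arbitrary. These are ruled out by asking $f$ to be \emph{int-amplified}, meaning that $f^*L-L$ is ample for some ample divisor $L$. The guiding problem is then the following (cf.~\cite[Question 4.4]{Fak03}, \cite[Question 1.1]{MZZ22}).

\begin{question}\label{que}
Are toric varieties the only smooth rationally connected projective varieties with an int-amplified endomorphism?
\end{question}

For Fano threefolds of Picard number one the answer is yes, by \cite{ARV99} and \cite{HM03}. Meng, Zhang and Zhong \cite{MZZ22} treated all smooth Fano threefolds and all endomorphisms. The purpose of this paper is to give a simpler proof of their result.

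\begin{mainthm}
For a smooth Fano threefold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ has a surjective endomorphism which is not an isomorphism.
\item $X$ is toric, or $X\cong\PP^1\times S$ with $S$ a del Pezzo surface.
\end{enumerate}
\end{mainthm}

We deduce it from the next two theorems. The first holds in every dimension.

\begin{theorem}\label{thm-prod}
Let $f$ be a surjective endomorphism of a smooth Fano variety $X$. After iteration, the eigenvalues $\lambda$ of $f^*|_{\N^1(X)}$ are positive integers, and
$$(X,f)\cong\prod\nolimits_\lambda\,(Y_\lambda,g_\lambda),$$
where each $Y_\lambda$ is a smooth Fano variety of positive dimension and $g_\lambda^*|_{\N^1(Y_\lambda)}=\lambda\id$.
\end{theorem}

We say that a surjective endomorphism $f$ is \emph{$q$-scalar} if $f^*|_{\N^1(X)}=q\id$ for an integer $q>1$.

\begin{theorem}\label{thm-toric}
A smooth Fano threefold with a $q$-scalar endomorphism is toric.
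\end{theorem}

They also give back the answer to Question \ref{que} found in \cite[Theorem 1.4]{MZZ22}.

\begin{corollary}\label{cor}
A smooth Fano threefold with an int-amplified endomorphism is toric.
\end{corollary}

\begin{remark}[\textbf{Comparison with earlier proofs}]
The proof in \cite{MZZ22} rests on the theory of Fano conic bundles of Mori and Mukai \cite{MM83}. It removes the singular fibres of elementary conic bundles, splits the resulting rank two vector bundles, and follows the blowup centres along a minimal model program, with separate arguments for different Picard numbers. Totaro \cite[Theorem 6.1]{Tot23b} gave a second proof of Corollary \ref{cor}, which also works in positive characteristic. It starts from the determination \cite{Tot23a} of the $37$ threefolds in the Mori--Mukai list that satisfy Bott vanishing, and excludes the $19$ non-toric ones. See \cite{Sar25} for weak Fano threefolds.

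None of these steps appears here. Beyond general facts, we use Mori's description of extremal rays on smooth threefolds (Theorem \ref{thm-mori}). For Picard number one, a case that both earlier proofs quote, we include the short argument of Kawakami and Totaro \cite{KT23}, which needs the Fano--Iskovskikh degree bounds.
\end{remark}

The main case of Theorem \ref{thm-toric} is the one where $X$ has a divisorial contraction. Let $D=\sum D_i$ be the sum of the exceptional divisors of all extremal rays. There are two steps.

\begin{itemize}
\item[(\textbf{Step A})] For a suitable component $E$ of $D$, the divisor $-(K_X+D)+\sum_{D_i\ne E}t_iD_i$ is ample for some $t_i\in[0,1]$ (cf.~Proposition \ref{prop-choice}).
\item[(\textbf{Step B})] Logarithmic Bott vanishing then gives $H^1(X,T_X(-\log D)(-E))=0$. So a two-dimensional torus acting on $E$ lifts to $X$, and the normal direction of $E$ supplies a third dimension.
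\end{itemize}

The vanishing in Step B is due to Totaro \cite{Tot23b}, following \cite{Fuj07} and \cite{KT23}; we reprove it in the form needed. The use of a vector field vanishing along a divisor goes back to Mori--Sumihiro \cite{MS78} and Wahl \cite{Wah83}. Other debts are recorded where they occur.

\section{Preliminaries}

\begin{notation}\label{notation}
Let $X$ be a smooth projective variety of dimension $n$, and $f$ a surjective endomorphism of $X$. Such an $f$ is finite and flat, and $f^*$ is an automorphism of $\N^1(X)$ mapping $\Nef(X)$ onto itself.
\begin{itemize}
\item $R_\psi$ is the ramification divisor of a finite surjective morphism $\psi$ of normal varieties. Thus $R_f\sim K_X-f^*K_X$.

\item A \emph{contraction} is a surjective morphism $\pi:X\to Y$ with connected fibres onto a normal projective variety. A divisor is \emph{vertical} if none of its components dominates $Y$. If $H$ is the pullback of an ample divisor and $f^*H\equiv\lambda H$, then $\pi\circ f$ contracts the fibres of $\pi$. So $f$ descends to a finite endomorphism $f|_Y$ by the rigidity lemma, and we call $\pi$ \emph{equivariant}.

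\item For a reduced divisor $D$, we write $T_X(-\log D)$ for the sheaf of vector fields tangent to $D$, and $\Omega^{[p]}_X(\log D)$ for the reflexive sheaf of logarithmic $p$-forms. The former is dual to $\Omega_X^{[1]}(\log D)$, so
\begin{equation}\label{eq-T}
T_X(-\log D)\cong\Omega_X^{[n-1]}(\log D)(-K_X-D).
\end{equation}

\item Let $f$ be $q$-scalar. An \emph{$f$-boundary} is a reduced divisor $D=\sum D_i$, possibly zero, with $f^{-1}(D_i)=D_i$ for every component. Then $f^*D_i=qD_i$, and so
\begin{equation}\label{eq-ram}
R_f=(q-1)D+R',\qquad R'\equiv-(q-1)(K_X+D),
\end{equation}
where $R'$ is effective and contains no $D_i$.
\end{itemize}
\end{notation}

We freely use the following facts on a smooth Fano variety $X$. It is rationally connected and simply connected, and $H^j(X,\OO_X)=H^0(X,\Omega^j_X)=0$ for $j>0$. Hence numerical and linear equivalence of divisors agree. By the cone and contraction theorems \cite[Theorem 3.7]{KM98}, $\Nef(X)$ is rational polyhedral, and every nef divisor is the pullback of an ample divisor under a contraction $\pi$. A line bundle of degree zero on all curves contracted by $\pi$ is a pullback under $\pi$. A general fibre of $\pi$ is Fano or a point.

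\begin{theorem}[{cf.~\cite[Theorems 3.3 and 3.5]{Mor82}}]\label{thm-mori}
The contraction of an extremal ray of a smooth Fano threefold is of one of the following two kinds.
\begin{enumerate}
\item It is birational, and its exceptional locus is a prime divisor which is negative on the ray. This divisor is $\PP^2$, a quadric cone, or a $\PP^1$-bundle over a smooth curve. In particular, it is normal.
\item It maps onto a point, $\PP^1$, or a smooth rational surface.
\end{enumerate}
\end{theorem}

A prime divisor which is negative on an extremal ray contains all curves of that ray. So on a smooth Fano threefold, \emph{the non-nef prime divisors are exactly the exceptional divisors in} (1).

The next lemma will produce product decompositions in Sections \ref{sec-nodiv} and \ref{sec-prod}.

\begin{lemma}\label{lem-vertical}
Let $f$ be a surjective endomorphism of a smooth Fano variety $X$, let $\pi:X\to Y$ be an equivariant contraction, and put $g:=f|_Y$. Suppose that every vertical prime divisor has degree zero on the curves contracted by $\pi$. Then the following hold.
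\begin{enumerate}
\item The prime divisors $P'$ of $Y$ are Cartier, and the $\pi^*P'$ are exactly the vertical prime divisors.
\item $R_f\ge\pi^*R_g$.
\item The smooth locus $Y_{\rm reg}$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
If $P$ is a vertical prime divisor, then $\OO_X(P)$ and its section descend to $Y$. So $P=\pi^*P'$ for an effective Cartier divisor $P'$, which is prime because $P$ is. Every prime divisor of $Y$ is the image of some such $P$. This gives (1).

By (1), $f(P)=\pi^*g(P')$, and hence $f^*f(P)=\pi^*g^*g(P')$. So the ramification index of $f$ along $P$ equals that of $g$ along $P'$. This gives (2).

By (1) again, the complement of $\pi^{-1}(Y_{\rm reg})$ contains no divisor, so this open set is simply connected. It maps properly onto $Y_{\rm reg}$ with connected fibres, and (3) follows.
\end{proof}

\section{Totally invariant divisors}\label{sec-inv}

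In this section, $X$ is a smooth projective variety, $f$ is $q$-scalar, $D=\sum D_i$ is an $f$-boundary, and $\cF:=\Omega_X^{[p]}(\log D)$ for some $p$. We start from the trace of differential forms.

\begin{lemma}[{cf.~\cite[Lemma 2.1]{Tot23b}}]\label{lem-trace}
The composition
$$\cF\xrightarrow{\,f^*\,}f_*\cF\hookrightarrow f_*\bigl(\cF((q-1)D)\bigr)$$
is a split injection of $\OO_X$-modules.
\end{lemma}

\begin{proof}
Summing a rational form over the sheets of $f$ defines a map $\Tr$ with $\Tr\circ f^*=\deg(f)$. We show that $\Tr$ sends the last sheaf into $\cF$. As $\cF$ is reflexive, it is enough to work over a general point of a prime divisor $P$. There $f$ is analytically a disjoint union of maps $(z,w)\mapsto(z^m,w)$.

Expand a form in wedge products of $dz/z$ and the $dw_i$. The trace kills a term with coefficient $z^kh(w)$ unless $m\mid k$, and in that case the result has order $k/m$ along $P$. If $P\not\subseteq D$, then $k\ge0$, and $k>0$ in the terms containing $dz/z$; so the trace is regular. If $P\subseteq D$, then $m=q$ and $k>-q$; so only terms with $k\ge0$ survive.
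\end{proof}

\begin{theorem}\label{thm-bott}
The following hold.
\begin{enumerate}
\item \textup{(cf.~\cite[Theorem 3.1]{Tot23b})} Let $L$ be a divisor such that $L+\sum t_iD_i$ is ample for some $t_i\in[0,1]$. Then $H^j(X,\cF(L))=0$ for $j>0$.
\item $\cF$ is locally free. In particular, so is $T_X(-\log D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Ampleness is open, so we may assume $t_i<1$. Then $B_e:=\sum\lfloor q^et_i\rfloor D_i$ lies between $0$ and $(q^e-1)D$. Lemma \ref{lem-trace} for $f^e$ gives an injection
$$H^j(X,\cF(L))\hookrightarrow H^j\bigl(X,\cF((f^e)^*L+B_e)\bigr).$$
The class of $(f^e)^*L+B_e$ stays at bounded distance from $q^e(L+\sum t_iD_i)$. So the right side is zero for $e\gg1$, by Fujita's vanishing theorem \cite[Theorem 1.4.35]{Laz04}.

(2) For $j>0$, the sheaf $\cE^j:=\mathcal{E}xt^j(\cF,\omega_X)$ is supported on $D$. So after iterating $f$, the natural map $\cE^j(-(q-1)D)\to\cE^j$ is zero. By duality for finite morphisms, the functor $\mathcal{E}xt^j(-,\omega_X)$ commutes with $f_*$. It therefore takes the inclusion in Lemma \ref{lem-trace} to zero. The identity of $\cF$ factors through that inclusion, so $\cE^j=0$. This holds for all $j>0$ and $X$ is smooth, so $\cF$ is locally free.
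\end{proof}

The device in (2), a splitting that factors through a high power of the equation of $D$, is familiar from Frobenius splitting. Matsuzawa and Yoshikawa use it for a different sheaf on $\PP^n$ in \cite[Section 3]{MY26}. We apply (2) to describe $D$ along a normal component. The smoothness assertion below was proved earlier by Broustet and H\"oring \cite{BH26}.

\begin{lemma}\label{lem-restrict}
Let $E$ be a normal component of $D$, and put $\Gamma:=(D-E)|_E$.
\begin{enumerate}
\item $\Gamma$ is reduced, and after iteration its components are $(f|_E)^{-1}$-invariant.
\item $E$ is smooth, and restriction of vector fields gives an exact sequence
$$0\to\OO_E\to T_X(-\log D)|_E\to T_E(-\log\Gamma)\to0.$$
Here $1$ maps to $z\partial_z$, in suitable local coordinates with $E=\{z=0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $(f|_E)^*\Gamma=q\Gamma$. So after iteration, each component $C$ of $\Gamma$ satisfies $(f|_E)^*C=qC$, and has coefficient $q-1$ in $R_{f|_E}$. A local equation of $E$ pulls back to a unit times the $q$-th power of a local equation of $E$. Computing the Jacobian at smooth points of $E$, we get
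$$R_{f|_E}=(R_f-(q-1)E)|_E\ge(q-1)\Gamma.$$
Hence $C$ has coefficient one in $\Gamma$.

(2) Let $E^\circ\subseteq E$ be the open set where $E$ and $\Gamma$ are smooth. By (1), its complement has codimension at least two in $E$. Along $E^\circ$ the divisor $D$ has normal crossings, and the local fields $z\partial_z$ glue to a section of $T_X(-\log D)|_{E^\circ}$. This section extends over $E$, by normality and Theorem \ref{thm-bott} (2).

Near any point of $E$, lift it to a local section $\delta$ of $T_X(-\log D)$, and let $z$ be an equation of $E$. The vector field $\delta$ vanishes on $E$, and $\delta(z)/z=1$ on $E$, since both statements hold on $E^\circ$. So $\delta=z\xi$, where $\xi$ is a regular vector field tangent to $D-E$ with $\xi(z)|_E=1$. Thus $E$ is smooth and $\xi$ is transversal to it.

Choose analytic coordinates $(z,w)$ with $\xi=\partial_z$ and $E=\{z=0\}$. The divisor $D-E$ is invariant under the flow of $\xi$, so it is the preimage of $\Gamma$ under the projection $\mathrm{pr}:(z,w)\mapsto w$. Therefore $T_X(-\log D)=\OO_X\, z\partial_z\oplus\mathrm{pr}^*T_E(-\log\Gamma)$ locally, and the sequence is exact.
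\end{proof}

We end this section with the surfaces that will occur as $E$. The result is known (cf.~\cite{FS94}, \cite{CL00} and \cite[Theorem 3.2]{MZZ22}). The argument for the Hirzebruch surfaces $\F_d$ follows the last reference.

\begin{lemma}\label{lem-surface}
If $X$ is $\PP^2$ or $\F_d$, then $\Aut(X,D)$ contains a two-dimensional torus.
\end{lemma}

\begin{proof}
It suffices to show that $D$ lies in a toric boundary.

\smallskip\noindent\textbf{Case $X=\PP^2$.}
By \eqref{eq-ram}, $\deg D\le3$. Suppose that a component $C$ has degree $m\in\{2,3\}$. Its Jacobian ideal $J\subseteq\OO_C$ fits in the exact sequence
$$0\to T_X(-\log C)(-2)\to T_X(-2)\to J(m-2)\to0.$$
The first sheaf is $\Omega^{[1]}_X(\log C)(1-m)$, which has no $H^1$ by Theorem \ref{thm-bott} (1). The second has no sections. So $H^0(J(m-2))=0$. But $J=\OO_C$ if $m=2$, while for $m=3$ the ideal $J$ has colength at most two and $h^0(\OO_C(1))=3$. This is a contradiction. So $D$ consists of at most three lines, and three of them cannot be concurrent by Lemma \ref{lem-restrict} (1).

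\smallskip\noindent\textbf{Case $X=\F_d$.}
A ruling is equivariant, and it has at most two $f^{-1}$-invariant fibres by the Hurwitz formula. If $d=0$, then $f$ is a product map. So $D\subseteq\Supp R_f$ consists of fibres of the two rulings, and we are done.

Let $d>0$. The negative section $C_0$ is $f^{-1}$-invariant since $f^*C_0\equiv qC_0$, so we may assume $C_0\subseteq D$. By \eqref{eq-ram}, $D$ has degree at most two on a fibre. So $D$ has at most one further non-vertical component, which is a section $C_1$. Suppose $x\in C_0\cap C_1$. After iteration, $x$ is $f^{-1}$-invariant. So is the fibre $F$ through $x$, because $C_0$ is equivariantly isomorphic to the base. Then $(C_1+F)|_{C_0}$ is not reduced, contrary to Lemma \ref{lem-restrict} (1). Thus $D$ lies in the union of two disjoint sections and two fibres, which is a toric boundary.
\end{proof}

\section{Fano threefolds with a divisorial contraction}\label{sec-div}

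This section carries out Steps A and B.

\begin{theorem}\label{thm-div}
Let $X$ be a smooth Fano threefold with a $q$-scalar endomorphism $f$. If some extremal ray of $X$ is divisorial, then $X$ is toric.
\end{theorem}

\begin{notation}
Let $X$ and $f$ be as in Theorem \ref{thm-div}. Let $D=\sum D_i\ne0$ be the sum of the non-nef prime divisors, i.e., of the distinct exceptional divisors in Theorem \ref{thm-mori} (1). Put $M:=-(K_X+D)$.
\end{notation}

\begin{lemma}\label{lem-nef}
$D$ is an $f$-boundary, and $M$ is nef.
\end{lemma}

\begin{proof}
Since $f_*=q\id$ on $\N_1(X)$, a curve lies in a given extremal ray if and only if its image does. So $f^{-1}(D_i)=D_i$. The curves in an extremal ray cover either $X$ or some $D_i$. Hence one of them is not contained in the effective divisor $R'\equiv(q-1)M$ of \eqref{eq-ram}, and $M$ is non-negative on the ray.
\end{proof}

\begin{proposition}\label{prop-choice}
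There are a component $E$ of $D$ and numbers $t_i\in[0,1]$ such that $M+\sum_{D_i\ne E}t_iD_i$ is ample.
\end{proposition}

The proof runs through Claims \ref{cl-inv} and \ref{cl-rel}. It is enough to find integers $c\ge0$ and $a_i$ such that
\begin{equation}\label{eq-goal}\tag{$*$}
cM-\sum a_iD_i\ \text{ is nef},\qquad a:=\max a_i>0.
\end{equation}
Indeed, adding $1/a$ times this divisor to $-K_X=M+D$ shows that
$$(1+c/a)M+\sum(1-a_i/a)D_i$$
is ample. The coefficients of the $D_i$ are non-negative and one of them is zero. We then add a large multiple of the nef divisor $M$, and divide by the coefficient of $M$.

Let $\varphi:X\to Z$ be the equivariant contraction defined by $M$; here $Z$ may be a point. If some $D_i$ is vertical, then it lies in a member of $|cM|$ for some $c>0$. The components of that member outside $D$ are nef, so \eqref{eq-goal} holds.

We may therefore assume that \emph{every $D_i$ dominates $Z$}. Then a general fibre $F$ of $\varphi$ is a Fano variety of dimension $r>0$. Let $\cT\subseteq T_X(-\log D)$ be the saturated subsheaf of rank $r$ consisting of the fields tangent to the general fibres. Its dual $\cV$ is the reflexive sheaf of relative logarithmic $1$-forms. Sheaves of logarithmic forms invariant under $f^*$ also underlie the toric criteria of \cite{HN11}, \cite{MZ19} and \cite[Theorem 1.6]{MWY25}; we only need one section.

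\begin{claim}\label{cl-inv}
Pullback of forms gives $f^*\cV\cong\cV$, and $H^0(X,\cV)\ne0$.
\end{claim}

\begin{proof}
The differential $df:T_X(-\log D)\to f^*T_X(-\log D)$ is an isomorphism outside $R'$. Since $f$ maps fibres to fibres, $df$ induces a map $\cT\to f^*\cT$ of saturated subsheaves, which is again an isomorphism outside $R'$.

Let $x$ be a general point of a component $P$ of $R'$. Near $x$ and $f(x)$, the sheaf $\cT$ is a subbundle of $T_X$. The divisor $P$ is vertical, because $R'|_F\equiv0$. So $P$ is a component of the divisor of a rational function pulled back from $Z$. As $\cT$ annihilates this function, $\cT$ is tangent to $P$. But $df$ is injective on $T_xP$, since $f|_P$ is generically \'etale onto its image. So $\cT\to f^*\cT$ is an isomorphism at $x$. Both sheaves are reflexive, so it is an isomorphism everywhere. Dualizing gives $f^*\cV\cong\cV$.

By Lemma \ref{lem-trace} with empty boundary, $\omega_X$ is a direct summand of $f^e_*\omega_X$. Tensoring with $\cV(-K_X)$, we see that $\cV$ is a direct summand of $f^e_*\bigl(\cV((1-q^e)K_X)\bigr)$. Serre vanishing gives $H^j(X,\cV)=0$ for $j>0$.

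Finally, $f^*$ acts on $H^2(X,\Q)$ by $q$ and on $H^6(X,\Q)$ by $q^3$, hence on $H^4(X,\Q)$ by $q^2$. Since $f$ is flat, $f^*\operatorname{ch}(\cV)=\operatorname{ch}(f^*\cV)=\operatorname{ch}(\cV)$. So $\operatorname{ch}(\cV)=r$, and Riemann--Roch gives $h^0(X,\cV)=r\chi(\OO_X)=r>0$.
\end{proof}

\begin{claim}\label{cl-rel}
There are integers $a_i$, not all zero, with $(\sum a_iD_i)|_F\sim0$ for general $F$.
\end{claim}

\begin{proof}
At a general point of $D_i$, both $\varphi$ and $\varphi|_{D_i}$ are smooth, and $\cV=\Omega^1_{X/Z}(\log D_i)$. So each $\alpha\in H^0(X,\cV)$ has a residue $\Res_i\alpha\in\C(D_i)$, and
$$\Res_i(f^*\alpha)=q\,(f|_{D_i})^*\Res_i\alpha.$$
The residues along $D_i$ thus form a finite-dimensional space of rational functions stable under $(f|_{D_i})^*$. Their polar divisors have bounded degree with respect to $-K_X$, whereas $(f|_{D_i})^*$ multiplies this degree by $q$. So they have no poles on the normal surface $D_i$, and are constant.

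Take $\alpha\ne0$ by Claim \ref{cl-inv}, and put $b_i:=\Res_i\alpha\in\C$. Then $\alpha|_F$ is a non-zero logarithmic form with residue $b_i$ along every component of $D_i|_F$. Some $b_i$ is non-zero, because $H^0(F,\Omega^1_F)=0$. The residue theorem gives $\sum b_i(D_i\cdot C)=0$ for every general complete intersection curve $C\subseteq F$. Such curves span $\N_1(F)$, so $\sum b_iD_i|_F\equiv0$. Expanding the $b_i$ in a basis of their $\Q$-span gives a non-trivial integral relation. It is a linear equivalence, since $F$ is Fano.
\end{proof}

\begin{proof}[\textbf{End of proof of Proposition \ref{prop-choice}}]
Take $a_i$ as in Claim \ref{cl-rel}, changing all signs if necessary so that $\max a_i>0$. The sheaf $\varphi_*\OO_X(-\sum a_iD_i)$ is non-zero. So for $c\gg1$, the divisor $cM-\sum a_iD_i$ is linearly equivalent to an effective one. That divisor is trivial on $F$, hence vertical. It therefore contains no $D_i$, and is nef. This proves \eqref{eq-goal}.
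\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm-div}}]
Take $E$ as in Proposition \ref{prop-choice}, and put $\Gamma:=(D-E)|_E$. Theorem \ref{thm-bott} (1) applies to $L:=M-E$, with coefficient $1$ for $E$. For $p=3$ and $p=2$ it gives (cf.~\eqref{eq-T})
$$H^2(X,\OO_X(-E))=0,\qquad H^1\bigl(X,T_X(-\log D)(-E)\bigr)=0.$$

The first vanishing implies $H^1(E,\OO_E)=0$. Also, $E$ is smooth by Lemma \ref{lem-restrict}. So $E$ is $\PP^2$ or $\F_d$ by Theorem \ref{thm-mori}. After iteration, $(f|_E)^*$ fixes the at most two extremal rays of $\Nef(E)$. It multiplies an ample class by $q$, so $f|_E$ is $q$-scalar. By Lemmas \ref{lem-restrict} (1) and \ref{lem-surface}, the group $\Aut^0(E,\Gamma)$ contains a two-dimensional torus.

Consider the restriction homomorphism of connected linear algebraic groups
$$\theta:\Aut^0(X,D)\to\Aut^0(E,\Gamma).$$
Its differential is the composition
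$$H^0\bigl(X,T_X(-\log D)\bigr)\to H^0\bigl(E,T_X(-\log D)|_E\bigr)\to H^0\bigl(E,T_E(-\log\Gamma)\bigr).$$
The first map is onto by the second vanishing. The second map is onto by Lemma \ref{lem-restrict} (2) and $H^1(E,\OO_E)=0$. So $\theta$ is surjective.

The kernel of $\theta$ acts on the normal bundle of $E$ through a character. The section $z\partial_z$ of Lemma \ref{lem-restrict} (2) lifts to an element of the Lie algebra of $\ker\theta$, on which the differential of this character is non-zero. So $(\ker\theta)^0$ is not unipotent, and contains a one-dimensional torus.

The dimension of a maximal torus is additive in extensions of linear algebraic groups. Hence a three-dimensional torus acts faithfully on $X$. A faithful torus action is free on a dense open set, so $X$ is toric.
\end{proof}

\section{Fano threefolds without divisorial contractions}\label{sec-nodiv}

Here we treat the remaining case of Theorem \ref{thm-toric}.

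\begin{theorem}\label{thm-nodiv}
Let $X$ be a smooth Fano threefold with a $q$-scalar endomorphism $f$. If no extremal ray of $X$ is divisorial, then $X$ is $\PP^3$, $\PP^2\times\PP^1$ or $(\PP^1)^3$.
\end{theorem}

\begin{proof}
\textbf{Case $\rho(X)\ge2$.}
By Theorem \ref{thm-mori}, every effective divisor on $X$ is nef. So Lemma \ref{lem-vertical} applies to every contraction of $X$. Indeed, a vertical prime divisor is a component of the pullback of an effective Cartier divisor. That pullback has degree zero on a contracted curve, hence so does each of its (nef) components.

Let $\pi:X\to S$ and $\pi':X\to S'$ contract two different extremal rays. A surface among $S,S'$ has no negative curve, so each of $S,S'$ is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$. As $(\pi,\pi')$ is finite, we may assume that $S$ is a surface. A general fibre $\ell\cong\PP^1$ of $\pi$ is not contracted by $\pi'$. Composing $\pi'$ with a projection if needed, we get a contraction $\tau:X\to\PP^m$ with $H\cdot\ell>0$, where $H:=\tau^*\OO(1)$.

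Put $g:=f|_{\PP^m}$. By Lemma \ref{lem-vertical} (2), the divisor
$$R_f-\tau^*R_g\equiv(q-1)\bigl(-K_X-(m+1)H\bigr)$$
is effective. Intersecting with $\ell$ gives $2\ge(m+1)H\cdot\ell$. So $m=1$ and $H\cdot\ell=1$. Then $(\pi,\tau):X\to S\times\PP^1$ is birational. It is finite since $H$ is positive on the ray of $\pi$, so it is an isomorphism.

\smallskip\noindent\textbf{Case $\rho(X)=1$} (cf.~\cite[Section 3]{KT23}).
Write $-K_X=rH$ with $H$ the ample generator of the Picard group, and put $d:=H^3$. Suppose $X\not\cong\PP^3$. By the Fano--Iskovskikh bounds \cite[\S12.2]{IP99}, either $r=1$ and $d\le22$, or $r=2$ and $d\le5$, or $r=3$ and $d=2$. Serre duality and Riemann--Roch, with $c_1c_2=24$, give
\begin{align*}
\chi(\Omega_X^2(H))=-\chi(\Omega^1_X(-H))&=\tfrac12H^3-\tfrac14c_1H^2+\tfrac14(c_1^2-3c_2)H-\chi(\Omega_X^1)\\
&=\tfrac14(r^2-r+2)d-\tfrac{18}{r}+1-h^{1,2}(X).
\end{align*}
In the three cases this is at most $-6$, $-3$ and $-1$, respectively. But it is non-negative by Theorem \ref{thm-bott} (1) with $D=0$, a contradiction.
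\end{proof}

\section{Proof of Theorem \ref{thm-prod}}\label{sec-prod}

Let $f$ be a surjective endomorphism of a smooth Fano variety $X$ of dimension $n$. After iteration, $f^*$ fixes each extremal ray of $\Nef(X)$, and so multiplies its primitive generator by a positive integer. Hence $\N^1(X)=\bigoplus V_\lambda$, where each eigenspace $V_\lambda$ is spanned by the generators it contains. (A related decomposition of the nef cone appears in \cite[Section 4]{MWY25}.)

Let $H_\lambda$ be the sum of the generators in $V_\lambda$. It defines an equivariant contraction $\pi_\lambda:X\to Y_\lambda$ with $\dim Y_\lambda>0$; put $g_\lambda:=f|_{Y_\lambda}$. Each of these generators has degree zero on the curves contracted by $\pi_\lambda$, so $V_\lambda\subseteq\pi_\lambda^*\N^1(Y_\lambda)$. Put
$$Y:=\prod Y_\lambda,\qquad g:=\prod g_\lambda,\qquad\psi:=(\pi_\lambda)_\lambda:X\to Y.$$
Then $\psi\circ f=g\circ\psi$, and $\psi$ is finite because $\sum H_\lambda$ is ample. We show that $\psi$ is an isomorphism. We may assume that there are at least two eigenvalues.

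\begin{lemma}\label{lem-surj}
The morphism $\psi$ is surjective.
\end{lemma}

\begin{proof}
Choose an ordering $\lambda_1,\dots,\lambda_s$ of the eigenvalues. Let $X_j$ be the image of $X$ in $Y_{\lambda_1}\times\dots\times Y_{\lambda_j}$, with $X_0$ a point, and put $n_{\lambda_j}:=\dim X_j-\dim X_{j-1}$. Then $\sum n_\lambda=n$. The divisor $H_{\lambda_j}$ comes from a divisor on $X_j$ which is ample on the fibres of $X_j\to X_{j-1}$. Induction on $j$ gives $\prod H_\lambda^{n_\lambda}>0$. Applying $f^*$ to this intersection number, we get
$$\deg(f)=\prod\lambda^{n_\lambda}.$$

Exchange two neighbours $\lambda\ne\mu$ in the ordering. This changes neither $n_\lambda+n_\mu$ nor the other exponents. By the displayed equality, it does not change $n_\lambda$ or $n_\mu$ either. So the exponents do not depend on the ordering. Putting $\lambda$ first shows that $n_\lambda=\dim Y_\lambda$, and hence $\dim Y=n$.
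\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-prod}]
Let $P$ be a prime divisor vertical for $\pi_\lambda$, and write its class as $\sum_\mu\pi_\mu^*P_\mu$ with $\pi_\mu^*P_\mu\in V_\mu$. A general fibre of $\pi_\lambda$ misses $P$, and maps onto $\prod_{\mu\ne\lambda}Y_\mu$ by Lemma \ref{lem-surj}. So $P_\mu\equiv0$ for $\mu\ne\lambda$, and the class of $P$ lies in $V_\lambda$. Therefore Lemma \ref{lem-vertical} applies to each $\pi_\lambda$, and no prime divisor is vertical for two of them. It follows that
$$R_f\ge\sum\pi_\lambda^*R_{g_\lambda}=\psi^*R_g.$$

The chain rule gives $R_f+f^*R_\psi=R_\psi+\psi^*R_g$. Hence $f^*R_\psi\le R_\psi$, and so $0\le(f^e)^*R_\psi\le R_\psi$ for all $e$. Thus the class of $R_\psi$ has no component in $V_\lambda$ for $\lambda>1$. If $1$ is not an eigenvalue, then $R_\psi=0$. Otherwise $R_\psi$ is numerically trivial on the fibres of $\pi_1$, so it is vertical for $\pi_1$. By Lemma \ref{lem-vertical} (1), $\psi$ is unramified along such divisors, so again $R_\psi=0$.

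By purity of the branch locus, $\psi$ is \'etale over $Y_{\rm reg}=\prod(Y_\lambda)_{\rm reg}$. This open set is simply connected by Lemma \ref{lem-vertical} (3). So $\psi$ is finite and birational onto a normal variety, hence an isomorphism. The factors $Y_\lambda$ are then smooth and Fano. The subspaces $\pi_\lambda^*\N^1(Y_\lambda)\supseteq V_\lambda$ are independent, so they equal $V_\lambda$, and $g_\lambda^*=\lambda\id$.
\end{proof}

\section{Proofs of Theorem \ref{thm-toric}, Main Theorem and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{thm-toric}]
Combine Theorems \ref{thm-div} and \ref{thm-nodiv}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $f$ be as in (1), so that $\deg(f)>1$, and apply Theorem \ref{thm-prod}. If there are at least two factors, then one of them is $\PP^1$ and the product of the others is a del Pezzo surface. If there is only one, then $f^*=q\id$ with $q^3=\deg(f)>1$, and $X$ is toric by Theorem \ref{thm-toric}. So (1) implies (2).

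Conversely, the squaring map of the torus extends to an endomorphism of degree $8$ of any projective toric threefold. On $\PP^1\times S$, the map $(z,s)\mapsto(z^2,s)$ has degree $2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Iterates of an int-amplified $f$ are int-amplified, so we may apply Theorem \ref{thm-prod}. No $\lambda$ equals $1$, since $f^*L-L$ would be numerically trivial on the factor $Y_1$. If there is one factor, Theorem \ref{thm-toric} applies. If there are three, then $X=(\PP^1)^3$. If there are two, then $X=\PP^1\times Y_\lambda$ for a surface $Y_\lambda$, and Theorem \ref{thm-toric} applies to the $\lambda$-scalar endomorphism $(z,y)\mapsto(z^\lambda,g_\lambda(y))$.
\end{proof}

\begin{thebibliography}{MWY25}

\bibitem[ARV99]{ARV99} E. Amerik, M. Rovinsky and A. Van de Ven, A boundedness theorem for morphisms between threefolds, Ann. Inst. Fourier \textbf{49} (1999), 405--415.

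\bibitem[BH26]{BH26} A. Broustet and A. H\"oring, Singularities of totally invariant hypersurfaces of endomorphisms, arXiv:2609.08633.

\bibitem[CL00]{CL00} D. Cerveau and A. Lins Neto, Hypersurfaces exceptionnelles des endomorphismes de $\mathbb{CP}(n)$, Bol. Soc. Brasil. Mat. \textbf{31} (2000), 155--161.

\bibitem[Fak03]{Fak03} N. Fakhruddin, Questions on self maps of algebraic varieties, J. Ramanujan Math. Soc. \textbf{18} (2003), 109--122.

\bibitem[FS94]{FS94} J. E. Forn{\ae}ss and N. Sibony, Complex dynamics in higher dimension I, Ast\'erisque \textbf{222} (1994), 201--231.

\bibitem[Fuj07]{Fuj07} O. Fujino, Multiplication maps and vanishing theorems for toric varieties, Math. Z. \textbf{257} (2007), 631--641.

\bibitem[HM03]{HM03} J.-M. Hwang and N. Mok, Finite morphisms onto Fano manifolds of Picard number 1 which have rational curves with trivial normal bundles, J. Algebraic Geom. \textbf{12} (2003), 627--651.

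\bibitem[HN11]{HN11} J.-M. Hwang and N. Nakayama, On endomorphisms of Fano manifolds of Picard number one, Pure Appl. Math. Q. \textbf{7} (2011), 1407--1426.

\bibitem[IP99]{IP99} V. A. Iskovskikh and Yu. G. Prokhorov, Fano varieties, Algebraic Geometry V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[KT23]{KT23} T. Kawakami and B. Totaro, Endomorphisms of varieties and Bott vanishing, arXiv:2302.11921.

\bibitem[KM98]{KM98} J. Koll\'ar and S. Mori, Birational geometry of algebraic varieties, Cambridge Tracts in Math. \textbf{134}, Cambridge Univ. Press, 1998.

\bibitem[Laz04]{Laz04} R. Lazarsfeld, Positivity in algebraic geometry I, Springer, 2004.

\bibitem[MY26]{MY26} Y. Matsuzawa and S. Yoshikawa, Totally invariant subsets of endomorphisms of projective space, arXiv:2611.36041.

\bibitem[MWY25]{MWY25} S. Meng, L. Wang and T. Yang, Dynamical Iitaka theory on Fano contractions, arXiv:2506.16057.

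\bibitem[MZ19]{MZ19} S. Meng and D.-Q. Zhang, Characterizations of toric varieties via polarized endomorphisms, Math. Z. \textbf{292} (2019), 1223--1231.

\bibitem[MZZ22]{MZZ22} S. Meng, D.-Q. Zhang and G. Zhong, Non-isomorphic endomorphisms of Fano threefolds, Math. Ann. \textbf{383} (2022), 1567--1596; arXiv:2008.10295.

\bibitem[Mor82]{Mor82} S. Mori, Threefolds whose canonical bundles are not numerically effective, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[MM83]{MM83} S. Mori and S. Mukai, On Fano 3-folds with $B_2\ge2$, Adv. Stud. Pure Math. \textbf{1} (1983), 101--129.

\bibitem[MS78]{MS78} S. Mori and H. Sumihiro, On Hartshorne's conjecture, J. Math. Kyoto Univ. \textbf{18} (1978), 523--533.

\bibitem[Nak02]{Nak02} N. Nakayama, Ruled surfaces with non-trivial surjective endomorphisms, Kyushu J. Math. \textbf{56} (2002), 433--446.

\bibitem[Sar25]{Sar25} S. Sarkar, Images of toric variety and amplified endomorphism of weak Fano threefolds, arXiv:2506.16325.

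\bibitem[Tot23a]{Tot23a} B. Totaro, Bott vanishing for Fano 3-folds, arXiv:2302.08142.

\bibitem[Tot23b]{Tot23b} B. Totaro, Endomorphisms of Fano 3-folds and log Bott vanishing, arXiv:2305.18660.

\bibitem[Wah83]{Wah83} J. Wahl, A cohomological characterization of $\PP^n$, Invent. Math. \textbf{72} (1983), 315--322.

\end{thebibliography}

\end{document}
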